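# Sharp noise sensitivity of high-temperature Ising crossings from static estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tassion and Vanneuville proved sharp noise sensitivity of crossing events for the Ising model on the triangular lattice under Glauber dynamics, for every $\beta<\beta_c$. We give a simpler proof. We compare the dynamics with one in which the moving spins do not interact, and we bound the variance by a block Poincaré inequality. Every geometric estimate then concerns a single configuration.

## 1. Introduction

Identify the triangular lattice with $\mathbb Z^2$ through $(k,m)\mapsto k+me^{i\pi/3}$, and measure distances in the sup norm. Put $\Lambda_k(x)=\{y:|y-x|\le k\}$ and $\Lambda_k=\Lambda_k(0)$. In the original embedding these boxes are rhombi.

Fix $0\le\beta<\beta_c$. Let $\mu$ be the zero-field Ising measure on $\Lambda_{2n}$ with free boundary conditions, and let $\nu$ be the infinite-volume measure. Let $(\sigma_t)$ be the stationary heat-bath Glauber dynamics for $\mu$, with each spin resampled at rate one. Let $f$ be the indicator that a $+$ path in $\Lambda_n$ joins its left and right sides. By duality and symmetry, $\mu(f)=1/2$.

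Let $\alpha_n$ be the $\nu$-probability that four paths of alternating signs join neighbours of $0$ to the boundary of $\Lambda_n$, and set
$$\varepsilon_n=\frac1{n^2\alpha_n}.$$
Defining $\alpha_n$ with $\mu$, as in [TV25], changes it by a bounded factor, by (M) below. Constants $c,C>0$ depend only on $\beta$ and may change from line to line.

**Theorem 1.** We have $\varepsilon_n\le Cn^{-c}$, and for all $n\ge1$ and $t>0$,
$$\frac12-C\,\frac{t}{\varepsilon_n}\ \le\ \mathbb P\big(f(\sigma_0)=f(\sigma_t)=1\big)\ \le\ \frac14+C\Big(\frac{\varepsilon_n}{t\wedge1}\Big)^{c}.$$

By reversibility the probability always lies in $[1/4,1/2]$. It therefore tends to $1/4$ if $t_n/\varepsilon_n\to\infty$, and to $1/2$ if $t_n/\varepsilon_n\to0$. This is the sharp noise sensitivity theorem of [TV25]. It contains noise sensitivity at each fixed $t>0$.

### Previous work

For Bernoulli percolation ($\beta=0$), noise sensitivity is due to Benjamini, Kalai and Schramm [BKS]. Schramm and Steif [SS] obtained a polynomial bound, and Garban, Pete and Schramm [GPS] found the sharp scale by Fourier analysis. Tassion and Vanneuville reproved the sharp result by differential inequalities [TV23] and extended it to all $\beta<\beta_c$ [TV25]. To my knowledge, theirs is the only proof for $\beta>0$.

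That proof studies the pair $(\sigma_0,\sigma_t)$, which is not a Markov field. For this pair it establishes finite energy, decoupling, a Russo formula, spatial mixing, a local FKG inequality, approximate translation invariance, separation of arms and quasi-multiplicativity. It then derives a differential inequality for the two-time four-arm probability, and imports from [TV23, §6] the proof that this probability decays superquadratically. Large times are handled with the spectral gap from [MOS].

### What is new

The contribution of this paper is the proof. It uses none of the dynamical results just listed. Three observations replace them.

1. **Three quarters of the spins can be frozen.** A one-line operator inequality reduces the theorem to the dynamics that updates only $(2\mathbb Z)^2$. Those updates commute.
2. **A block Poincaré inequality closes the differential inequality.** It bounds the variance at time $t$ by a sum over pivotal blocks. The time derivative of the variance is comparable to the same sum over pivotal sites. For blocks of size $R$ with $\varepsilon_R\approx t$ the two sums can be compared, and this gives a contraction from each scale to the next.
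3. **Static gluing suffices for this comparison.** We test a static inequality against a function that does not depend on the spins in the block, and apply Cauchy–Schwarz.

Section 2 states the static estimates. Section 3 contains the whole dynamical argument. Section 4 proves the static estimates by classical methods, so no lemma of [TV23] or [TV25] is assumed. We do not recover the two-time estimates of those papers, which have independent interest.

### Results we cite

A *pinning* is a conditioning on the values of some spins. For a set $S$, write $\partial S$ for the sites of $S$ that have a neighbour outside $S$. Besides elementary planar duality, we use the following.

* **(I1)** The Markov property, finite energy, monotonicity in the pinned values, and the FKG and Griffiths inequalities [FV].
* **(I2)** With $\partial\Lambda_k$ pinned to $+$, the mean spin at $0$ is at most $Ce^{-ck}$ ([ABF]; [DRT, Theorem 1.2] with $q=2$).
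* **(I3)** For a ferromagnetic Ising model on a finite graph, the change in a mean spin when a given set is switched from all $-$ to all $+$ is largest when there is no external field and no other pinned spin [DSS, Theorem 1.1].
* **(I4)** Under $\nu$, a rectangle of aspect ratio at most $N$ is crossed lengthwise by a $+$ path with probability at least $c_N$. This follows from self-duality and [KT, Theorem 1], in the version for site percolation on symmetric lattices described in Comment 1 there.

The proof in [TV25] also uses (I1), (I2) and (I4). We use (I3) only to obtain static strong spatial mixing, and we do not need [MOS].

## 2. Static estimates

For a box $Q$ containing $\Lambda_{k+1}(x)$, let $A_x(k,Q)$ be the event that four paths of alternating signs in $Q\setminus\Lambda_k(x)$ join neighbours of $\Lambda_k(x)$ to $\partial Q$. Write $A_x(k,m)$ when $Q=\Lambda_m(x)$, and let this be the sure event when the annulus is empty. We omit $x$ when $x=0$. Put $\alpha_{k,m}=\nu(A(k,m))$, so that $\alpha_m=\alpha_{0,m}$.

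Norms, inner products and variances refer to $L^2(\mu)$. Let $E_{x,R}$ be conditional expectation given the spins outside $\Lambda_R(x)$. Let $p_{x,R}$ be the indicator that $\Lambda_R(x)$ is *pivotal*, meaning that $f$ can be changed by changing spins in this box. Put
$$E_x=E_{x,0},\qquad D_x=1-E_x,\qquad p_x=p_{x,0},\qquad I=(2\mathbb Z)^2 .$$

The function $p_{x,R}$ is increasing in $R$, does not depend on the spins in $\Lambda_R(x)$, and satisfies $|f-E_{x,R}f|\le p_{x,R}$. A box inside $\Lambda_n$ is pivotal exactly when $+$ paths join it to the left and right sides and $-$ paths join it to the top and bottom. In particular, $p_{x,k}=1$ implies $A_x(k,m)$ whenever $\Lambda_m(x)\subset\Lambda_n$.

"Dyadic" means a power of two.

**Proposition 2.**

**(M) Mixing.** Let each of $P,P'$ be $\mu$ or $\nu$, possibly with a pinning. Suppose that their graphs and pinnings agree within distance $k$ of a finite set $U$. Then every event $F$ depending only on $U$ satisfies
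$$P(F)\le \exp(C|U|e^{-ck})\,P'(F).$$

**(P) Block Poincaré inequality.** For all large $R$ and every function $h$,
$$\operatorname{Var}h\le 2R^{-2}\sum_{x\in I}\|h-E_{x,R}h\|^2 .$$

**(A) Four arms.** There is $\lambda>0$ such that for $1\le k\le m$,
$$\alpha_k\le C\alpha_{2k},\qquad \alpha_k\,\alpha_{k,m}\le C\alpha_m,\qquad \varepsilon_m\le C(k/m)^\lambda\varepsilon_k .$$

**(B) Boundary blocks.** For $1\le R\le n$,
$$\sum_{x:\ \Lambda_{3R}(x)\not\subset\Lambda_n}\mu(p_{x,R})\le CR^2(R/n)^c .$$

**(G) Gluing.** For every $\eta>0$ there are $R_\eta,C_\eta$ such that, if $R\ge R_\eta$ is dyadic and $\Lambda_{3R}(x)\subset\Lambda_n$, then
$$E_{x,2R}\,p_{x,R}\le \eta\,p_{x,2R}+C_\eta\,\alpha_R^{-1}E_{x,2R}\,p_x .$$

We use (M) only when $|U|=O(k^4)$, so the factor in it is always bounded.

## 3. Proof of Theorem 1

The bound $\varepsilon_n\le Cn^{-\lambda}$ is part of (A). The Glauber semigroup is $e^{-tH}$, where $H=\sum_xD_x$ is a sum of orthogonal projections. The probability in the theorem is $\langle f,e^{-tH}f\rangle$.

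### 3.1 The lower bound

Since $1-e^{-s}\le s$,
$$\tfrac12-\langle f,e^{-tH}f\rangle\le t\sum_x\|D_xf\|^2\le t\sum_{x\in\Lambda_n}\mu(p_x).$$
For $x\in\Lambda_n$, let $R\ge1$ be the smallest dyadic number with $\Lambda_{3R}(x)\not\subset\Lambda_n$. Then $p_x\le 1_{A_x(0,R/2)}\,p_{x,R}$, so (M) and (A) give $\mu(p_x)\le C\alpha_R\,\mu(p_{x,R})$. By (B) and (A),
$$\sum_{x}\mu(p_x)\le C\sum_{R\le n\text{ dyadic}}R^2\alpha_R\le C/\varepsilon_n .$$
This proves the lower bound.

### 3.2 Freezing the spins outside $I$

Put
$$K=\sum_{x\in I}D_x,\qquad T_t=e^{-tK},\qquad \phi(t)=\operatorname{Var}(T_tf),\qquad \bar f=f-\tfrac12 .$$
We have $0\le K\le H$ and $e^{-s}\le(1+s)^{-1}$. Inversion reverses the order of positive definite matrices. Hence
$$\langle f,e^{-tH}f\rangle-\tfrac14\le\langle\bar f,(1+tH)^{-1}\bar f\rangle\le\langle\bar f,(1+tK)^{-1}\bar f\rangle=\int_0^\infty e^{-s}\phi(st/2)\,ds .$$
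Since $\phi$ is non-increasing, it suffices to prove, for some $c\in(0,1)$, that
$$\phi(t)\le C(\varepsilon_n/t)^c\qquad(0<t\le1).\tag{1}$$

Let $x,y\in I$ and let $R\ge0$ be even. Either $y$ lies in $\Lambda_R(x)$, or it has no neighbour in this box. So $E_y$ commutes with $E_{x,R}$, by the tower property in the first case and the Markov property in the second. Consequently
$$T_tE_{x,R}=E_{x,R}T_t\qquad(x\in I,\ R\text{ even}).\tag{2}$$

For a set $S$ of sites, put
$$T_t^S=\exp\Big(-t\sum_{y\in I\cap S}D_y\Big)=\prod_{y\in I\cap S}\big(e^{-t}+(1-e^{-t})E_y\big).$$
These operators are commuting, self-adjoint, order-preserving contractions. In particular $\|T_t^Sg\|$ is non-increasing in $t$ and in $S$. Also, $T_t^S(ug)=u\,T_t^Sg$ whenever $u$ does not depend on the spins in $I\cap S$.

Define the sums over sites and over blocks
$$J(t)=\sum_{x\in I}\|T_tp_x\|^2,\qquad W_R(t)=R^{-2}\sum_{x\in I}\|T_tp_{x,R}\|^2 .$$
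Both are non-increasing in $t$.

Let $x\in I\cap\Lambda_n$. Since $f$ is increasing, $D_xf=\chi_xp_x$, where $\chi_x=D_x1_{\{\sigma(x)=+\}}$. Finite energy gives $|\chi_x|\ge c$. The only spin of $I$ on which $\chi_x$ depends is $\sigma(x)$, and $E_x(\chi_xp_x)=0$. Thus $T_tD_xf=e^{-t}\chi_xT_tp_x$, and
$$-\phi'(t)=2\sum_{x\in I}\|T_tD_xf\|^2\ge cJ(t)\qquad(t\le1).\tag{3}$$
On the other hand, (P) and (2) give, for large even $R$,
$$\phi(t)\le2R^{-2}\sum_{x\in I}\|T_t(f-E_{x,R}f)\|^2\le2W_R(t).\tag{4}$$

### 3.3 From blocks to sites

**Lemma 3.** There are $\kappa\in(0,1]$ and $R_0$ with the following property. If $R\ge R_0$ is dyadic, $x\in I$, $\Lambda_{3R}(x)\subset\Lambda_n$ and $t\le\kappa\varepsilon_R$, then
$$\|T_tp_{x,R}\|^2\le\tfrac18\|T_tp_{x,2R}\|^2+C\alpha_R^{-1}\|T_tp_x\|^2 .$$

*Proof.* Put
$$w=T_tp_{x,2R},\qquad S=\Lambda_{R/2}(x),\qquad g=T_t^{S^c}p_x .$$
By (2), neither $w$ nor $T_tw$ depends on the spins in $\Lambda_{2R}(x)$. By (M), every indicator $u$ that depends only on $\Lambda_R(x)$ therefore satisfies
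$$\|uw\|^2\le C\nu(u)\|w\|^2.\tag{5}$$

*Step 1: test the static inequality.* Take the inner product of (G), for $\eta=1/32$, with $T_tw\ge0$. Since $T_tw=T_t^{S^c}w$, we get
$$\|T_tp_{x,R}\|^2\le\langle p_{x,R},T_tw\rangle\le\tfrac1{32}\|w\|^2+C\alpha_R^{-1}\langle g,w\rangle .$$
The function $p_x$ vanishes outside $A_x(0,R/2)$. This event depends only on $S$, so $g$ also vanishes outside it. Cauchy–Schwarz, (5) and (A) give $\langle g,w\rangle\le C\alpha_R^{1/2}\|g\|\|w\|$. Hence
$$\|T_tp_{x,R}\|^2\le\tfrac1{16}\|w\|^2+C\alpha_R^{-1}\|g\|^2.\tag{6}$$

*Step 2: restore the noise in $S$.* We have $T_t^Sg=T_tp_x$ and $1-e^{-2s}\le2s$, so
$$\|g\|^2\le\|T_tp_x\|^2+2t\sum_{y\in I\cap S}\|D_yg\|^2.\tag{7}$$
The term $y=x$ is zero. We bound the others by the usual second-moment computation for pivotal sites, as in [GPS].

Let $d=|y-x|>0$. If $D_yp_x\ne0$, then with all other spins fixed, $f$ depends on both $\sigma(x)$ and $\sigma(y)$. So each of $x,y$ is pivotal for some value of the other, and $\Lambda_{2d}(x)$ is pivotal. Thus $|D_yp_x|\le u_y\,p_{x,2R}$, where $u_y$ is the indicator of
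$$A_x(0,d/3)\cap A_y(0,d/3)\cap A_x(2d,R).$$
By (M) and (A), $\nu(u_y)\le C\alpha_{d/3}^2\,\alpha_{2d,R}\le C\alpha_d\alpha_R$. Moreover,
$$\|D_yg\|=\|T_t^{S^c}D_yp_x\|\le\big\|T_t^{\Lambda_{2R}(x)^c}(u_y\,p_{x,2R})\big\|=\|u_yw\| .$$
By (5) and (A), the sum in (7) is at most
$$C\alpha_R\|w\|^2\sum_{d\le R}d\alpha_d\le CR^2\alpha_R^2\|w\|^2 .$$
Substituting in (6) gives
$$\|T_tp_{x,R}\|^2\le\big(\tfrac1{16}+Ct/\varepsilon_R\big)\|w\|^2+C\alpha_R^{-1}\|T_tp_x\|^2 .$$
Now choose $\kappa$ small. ∎

### 3.4 The contraction

Enlarge $R_0$ so that (4) holds and $\varepsilon_R\le1$ for dyadic $R\ge R_0$. Put
$$t_R=\kappa\min_{1\le k\le R}(k/R)^\lambda\varepsilon_k .$$
Then $t_{2R}\le2^{-\lambda}t_R$, and (A) gives $c\varepsilon_R\le t_R\le\kappa\varepsilon_R$.

Let $R_0\le R\le n$ be dyadic. Sum Lemma 3 over the sites $x\in I$ to which it applies. For the other sites use $\|T_tp_{x,R}\|^2\le\mu(p_{x,R})$ and (B). Since $W_{2R}(t_R)\le W_{2R}(t_{2R})$, the result is
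$$W_R(t_R)\le\tfrac12W_{2R}(t_{2R})+C\varepsilon_RJ(t_R)+C(R/n)^c .$$
By the monotonicity of $J$ and (3), the middle term is at most
$$C\int_{t_{2R}}^{t_R}J(s)\,ds\le C_1\big(\phi(t_{2R})-\phi(t_R)\big)$$
for a fixed constant $C_1\ge1$.

Set $Y_R=W_R(t_R)+C_1\phi(t_R)$. By (4), $W_R(t_R)\ge Y_R/(1+2C_1)$. Therefore
$$Y_R\le Y_{2R}-\tfrac12W_{2R}(t_{2R})+C(R/n)^c\le\Big(1-\frac1{2+4C_1}\Big)Y_{2R}+C(R/n)^c .$$
For $R>n$ we have $Y_R\le C$, because $W_R$ has $O(R^2)$ nonzero terms. Downward induction gives, with a smaller $c$,
$$\phi(t_R)\le Y_R\le C(R/n)^c\qquad(R\ge R_0\text{ dyadic}).$$

Given $t\le1$, let $R$ be the smallest dyadic number that is at least $R_0(t\alpha_n)^{-1/2}$. If $R\le n$, then $t_R\le\varepsilon_R\le1/(R^2\alpha_n)\le t$, so $\phi(t)\le C(R/n)^c$. If $R>n$, this bound is trivial. Finally $(R/n)^2\le4R_0^2\,\varepsilon_n/t$. This proves (1), and with it Theorem 1. ∎

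## 4. Proof of the static estimates

This section involves a single Ising configuration. The methods are classical:

* §4.1 is path coupling, as in [DSVW].
* §4.3 is the lowest-point count of [Wer], also used in the appendix of [TV25].
* §4.4 is Kesten's gluing [Kes], with arms separated through a half-plane three-arm bound as in [DMT, TV25]. See [GMM] for a recent general approach to separation.
* §4.5 adapts the exploration argument of [DT].

### 4.1 Proof of (M) and (P)

Suppose that the graphs and pinnings of $P$ and $P'$ agree in $\Lambda_k(y)$. Both probabilities of $\{\sigma(y)=+\}$ lie between the values obtained by setting $\partial\Lambda_k(y)$ to all $-$ and to all $+$. Remove the other pins using (I3), restore any missing sites using Griffiths' inequality, and apply (I2). This gives
$$|P(\sigma(y)=+)-P'(\sigma(y)=+)|\le Ce^{-ck}.\tag{8}$$
Now reveal the unpinned spins of $U$ one at a time. By (8) and finite energy, each ratio of conditional probabilities is at most $1+Ce^{-ck}$. Multiplying these bounds proves (M).

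For (P), let $N$ be the number of blocks $\Lambda_R(x)$, $x\in I$, that meet $\Lambda_{2n}$. Let $\Pi$ be the average of the corresponding projections $E_{x,R}$. Take two configurations that differ at one site $v$, and resample the same block in both by a monotone coupling.

* At least $R^2$ blocks contain $v$. These remove the disagreement.
* At most $CR$ other blocks contain a neighbour of $v$. By (8), each creates at most $\sum_yCe^{-c|y-v|}\le C$ new disagreements on average.
* The remaining blocks create none.

For large $R$, it follows that $\Pi$ multiplies Lipschitz constants for the Hamming distance by at most $1-R^2/(2N)$. This number therefore bounds the eigenvalue of every non-constant eigenfunction. Since $\Pi$ is self-adjoint, $\langle h,(1-\Pi)h\rangle\ge\frac{R^2}{2N}\operatorname{Var}h$, which is (P).

### 4.2 Crossings under pinnings

From now on we work under $\nu$. Let $F$ be the event that at most $N$ given rectangles, with sides between $s$ and $Ns$, are crossed in given directions by $+$ paths. Let $\hat U$ be the $s$-neighbourhood of their union.

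**(C1)** *Under any pinning with no $-$ spin in $\hat U$, the event $F$ has probability at least $c_N$.*

Indeed, removing the $+$ pins in $\hat U$ lowers the probability. Removing the other pins changes it by a bounded factor, by (M). Then FKG and (I4) apply.

**(C2)** *If $G$ is increasing in the spins of $\hat U$ and $\zeta$ is a pinning outside $\hat U$, then $\nu(F\cap G\mid\zeta)\ge c_N\,\nu(G\mid\zeta)$.*

To see this, condition on all spins outside $\hat U$, and use FKG and (C1).

Both statements hold with the signs exchanged. They apply to circuits in annuli, which are built from four crossings. Applying (C1) in a geometric sequence of annuli gives $\theta\in(0,1)$ such that
$$\nu(\text{a path of constant sign joins }\Lambda_k\text{ to }\partial\Lambda_m)\le C(k/m)^\theta\qquad(1\le k\le m).\tag{9}$$

**(C3)** *Condition on a given set $\mathcal C$ being a union of $+$ clusters of a set $S$, and possibly on some further spins being $-$. Then $\mathcal C\setminus\partial S$ can be re-pinned to $-$ without changing the law of the unpinned spins.*

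This follows from the Markov property, since all neighbours of those sites are pinned.

Call a circuit a *seal* of $\mathcal C$ if each of its sites is $-$ or lies in $\mathcal C$. Consider an annulus in $S$ whose width and distance to $\partial S$ are at least a fixed fraction of its diameter. By (C3) and (C1), it contains a seal surrounding its hole with conditional probability at least $c$.

### 4.3 Three arms in a half-plane, and proof of (B)

Let $\mathbb H=\{x:x_2\ge0\}$. By symmetry, the next lemma also holds in the other three coordinate half-planes.

**Lemma 4.** For $1\le k\le m$, the probability that three paths of alternating signs cross $\mathbb H\cap(\Lambda_m\setminus\Lambda_k)$ from inside to outside is at most $C(k/m)^2$.

*Proof.* We may assume $m\ge100k$. By spin-flip symmetry it suffices to bound the probability $q$ of the pattern $-,+,-$. In that pattern, some $+$ cluster of $S=\Lambda_m\setminus\Lambda_k$ crosses $S$ and lies in $\mathbb H$.

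Conditionally on a given set $\mathcal C$ being such a cluster, it has a seal in $\Lambda_{7k}\setminus\Lambda_{5k}$ with probability at least $c$. A sealed cluster is the only $+$ cluster crossing $S$, so these events are disjoint for different $\mathcal C$. Summing over $\mathcal C$, with probability at least $cq$ both of the following hold:

* a $+$ path joins $\Lambda_{2k}$ to $\partial\Lambda_m$;
* every $+$ path in $\Lambda_m\setminus\Lambda_{5k}$ that starts next to $\Lambda_{5k}$ stays in $\mathbb H\cup\Lambda_{7k}$.

For the second item, note that such a path can leave $\Lambda_{7k}$ only by meeting the seal, in which case it lies in $\mathcal C$.

The event described by the two items is increasing in the spins of $\Lambda_{5k}$. By (C2), we can add a $+$ circuit in $\Lambda_{3k}\setminus\Lambda_{2k}$ at a constant cost. The cluster of this circuit in $\Lambda_m$ leaves $\mathbb H$, but only inside $\Lambda_{7k}$. Hence $\nu(F_0)\ge cq$, where $F_z$ is the event that some $+$ cluster of $\Lambda_m(z)$ meets $\partial\Lambda_m(z)$ and has all its lowest points in $\Lambda_{7k}(z)$.

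Let $z$ range over $(15k\mathbb Z)^2\cap\Lambda_{m/8}$. If $F_z$ holds, take one of these lowest points and its $+$ cluster in $\Lambda_{m/2}$. This cluster joins $\Lambda_{m/4}$ to $\partial\Lambda_{m/2}$, and its own lowest points lie in $\Lambda_{7k}(z)$. Different $z$ therefore give different clusters. So $c(m/k)^2q$ is at most the expected number of $+$ clusters of $\Lambda_{m/2}$ that join $\Lambda_{m/4}$ to $\partial\Lambda_{m/2}$.

To bound this number, reveal the clusters meeting $\Lambda_{m/4}$ one at a time. At any stage, with conditional probability at least $c$, the revealed clusters have a seal in the middle third of $\Lambda_{m/2}\setminus\Lambda_{m/4}$. In that case no further cluster crosses. The number thus has a geometric tail, and bounded expectation. ∎

*Proof of (B).* By (M), we may replace $\mu$ by $\nu$. A site $x$ that contributes to the sum is within distance $3R$ of some $y\in\partial\Lambda_n$. If $p_{x,R}=1$, then $\Lambda_{4R}(y)$ is pivotal.

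Let $d$ be the larger of $R$ and the distance from $x$ to the nearest corner of $\Lambda_n$. If $d\ge100R$, the paths from $\Lambda_{4R}(y)$ to the three other sides cross a half-annulus around $y$ of radii $4R$ and $d/2$, with alternating signs. If $5d<n$, the path to the opposite side joins $\Lambda_{5d}(y)$ to $\partial\Lambda_n(y)$. By Lemma 4, (9) and (M), in all cases
$$\nu(p_{x,R})\le C(R/d)^2(d/n)^\theta .$$
At most $C2^jR^2$ contributing sites have $2^jR\le d<2^{j+1}R$. Since $\theta<1$, summing over $j\ge0$ proves (B). ∎

### 4.4 Gluing four arms

**Lemma 5.** Let $\eta>0$. For all large $r$, every box $Q\supset\Lambda_{9r}$ and every configuration $\zeta$ outside $\Lambda_{8r}$,
$$\alpha_{2r}\,\nu(A(4r,Q)\mid\zeta)\le\eta\,\alpha_r+C_\eta\,\nu(A(0,Q)\mid\zeta).$$

*Proof.* Write $P=\nu(\cdot\mid\zeta)$. Call $\Lambda_{2r}\setminus\{0\}$ the inner annulus and $Q\setminus\Lambda_{4r}$ the outer annulus. Their *shores* are $\partial\Lambda_{2r}$ and $\partial\Lambda_{4r+1}$ respectively. View sites as hexagons. An *interface* of an annulus is a path of edges separating its $+$ hexagons from its $-$ hexagons.

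*Step 1: separation.* Let $\delta>0$ be small. Let $B$ be the event that, for some shore site $z$, two disjoint interfaces of the corresponding annulus run from $\Lambda_{2\delta r}(z)$ to distance $r/2$ from $z$.

By (9), the sites $z$ within $2\delta^{1/4}r$ of a corner of their shore contribute at most $C\delta^{\theta/4}$ to $\nu(B)$. For any other $z$, the two interfaces force three alternating crossings of a half-annulus of radii $4\delta r$ and $\delta^{1/4}r$, centred at one of $C/\delta$ fixed shore sites. Lemma 4 gives
$$\nu(B)\le C\delta^{\theta/4}+C\delta^{1/2}.$$

Put $G=A(0,2r)\cap A(4r,Q)\setminus B$. The event $B$ depends only on $\Lambda_{5r}\setminus\Lambda_{1.4r}$. By (M), with constants independent of $\delta$,
$$c\,\alpha_{2r}P(A(4r,Q))\le P(G)+P(A(0,r)\cap B)\le P(G)+C\alpha_r\nu(B).$$
Taking $\delta$ small in terms of $\eta$, it remains to show that $P(G)\le C_\delta P(A(0,Q))$.

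On $G$, take four consecutive crossing interfaces in each annulus, oriented outwards. Along their left sides run inner crossings $\gamma_1,\dots,\gamma_4$ and outer crossings $\gamma'_1,\dots,\gamma'_4$. Label them counterclockwise so that $\gamma_i$ and $\gamma_i'$ have sign $(-1)^i$. Let $z_i$ and $z_i'$ be their ends on the shores. Since $B$ fails, $\gamma_j$ and $\gamma_j'$ avoid $\Lambda_{\delta r}(z_i)\cup\Lambda_{\delta r}(z_i')$ whenever $j\ne i$.

*Step 2: corridors.* Join each $z_i$ to $z_i'$ by a curve that is radial within distance $r/2$ of either shore. In between, interpolate the polar angle linearly in the radius, lifting the angles so that their cyclic order is preserved. The four curves are at mutual distance at least $c\delta r$.

Partition $\mathbb Z^2$ into square cells of side $s=\lfloor\delta^2r\rfloor$. Let $U_i$ be the union of the cells within distance $2s$ of the $i$th curve, and let $\hat U_i$ be the $s$-neighbourhood of $U_i$. For small $\delta$, the sets $\hat U_i$ are disjoint subsets of $\Lambda_{5r}\setminus\Lambda_r$. Each $\hat U_i$ meets the two annuli only inside $\Lambda_{\delta r}(z_i)\cup\Lambda_{\delta r}(z_i')$.

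There are at most $C_\delta$ possible families $\mathbf U=(U_1,\dots,U_4)$. For each, let $G_{\mathbf U}$ be the event that there are paths $\gamma_i,\gamma_i'$ of sign $(-1)^i$ in $Q\setminus\{0\}$ such that:

* $\gamma_1,\dots,\gamma_4$ start at neighbours of $0$ in counterclockwise order, and each $\gamma_i'$ ends on $\partial Q$;
* each of $\gamma_i,\gamma_i'$ has a piece of diameter at least $2s$ in $U_i$, and avoids $\hat U_j$ for $j\neq i$.

We have shown that these events cover $G$.

*Step 3: connection.* Let $F_i$ be the event that every rectangle made of cells of $U_i$ is crossed in both directions by paths of sign $(-1)^i$. The event $G_{\mathbf U}$ is increasing in the spins of $\hat U_i$ for even $i$, and decreasing for odd $i$. Four applications of (C2) give
$$P(G_{\mathbf U}\cap F_1\cap F_2\cap F_3\cap F_4)\ge c_\delta P(G_{\mathbf U}).$$

On $F_i$, choose a horizontal crossing of each maximal row of cells of $U_i$, and a vertical crossing of each maximal column. The crossings of a row and a column that share a cell must meet. Since $U_i$ is connected through shared sides, the chosen crossings form a connected set.

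Any path of diameter at least $2s$ in $U_i$ traverses some row vertically or some column horizontally, so it meets this set. Hence $\gamma_i$ is joined to $\gamma_i'$ for each $i$, and $A(0,Q)$ holds. Summing over $\mathbf U$ finishes the proof. ∎

*Proof of the first inequality in (A).* Let $k\le m$ be dyadic. Let $L_k$ be the event that:

* the two rectangles $\pm([k,4k]\times[-k/2,k/2])$ are crossed horizontally by $+$ paths;
* the two rectangles $\pm([k,2k]\times[-k/2,k/2])$ are crossed vertically by $+$ paths;
* the same holds for $-$ paths, with the two coordinates exchanged.

Put $V_k=L_k\cap L_{2k}\cap\dots\cap L_m$. Then $V_k\subset A(k-1,m)$. The two signs use separate cones, so (C2) gives $\nu(V_k)\ge c\,\nu(V_{2k})$. Hence $\nu(V_k)\ge c(k/m)^b$ for some constant $b$.

For large dyadic $r\le m/16$, take $Q=\Lambda_m$ in Lemma 5 and average over $\zeta$ conditioned on $V_{16r}$. Since $\nu(A(4r,m)\mid V_{16r})\ge\nu(V_{4r})/\nu(V_{16r})\ge c$, we obtain
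$$\alpha_{2r}\le C\eta\,\alpha_r+C_\eta(m/r)^b\alpha_m .$$
Put $a_r=r^b\alpha_r$ and fix $\eta$ small. Then $a_{2r}\le\frac12a_r+Ca_m$ for dyadic $r$ between some constant $r_0$ and $m/16$. Also $a_{r_0}\le Ca_m$, because $a_m\ge m^b\nu(V_1)\ge c$. By induction, $a_{m/8}\le Ca_m$ for large $m$. Since $\alpha_k$ is positive and non-increasing, $\alpha_k\le C\alpha_{2k}$ for all $k$. ∎

*Proof of (G).* Put $R=4r$ in Lemma 5. Its left side vanishes unless $\zeta\in A(2R,Q)$. Divide by $\alpha_{2r}$, use the inequality just proved, and rename $\eta$. For large dyadic $R$ and $Q\supset\Lambda_{3R}$, this gives
$$\nu(A(R,Q)\mid\zeta)\le\eta\,1_{A(2R,Q)}(\zeta)+C_\eta\alpha_R^{-1}\nu(A(0,Q)\mid\zeta).\tag{10}$$

Apply (10) around $x$ with $Q=\Lambda_{n+1}$, after resetting $\zeta$ on $\partial Q$ to $+$ on the left and right sides and to $-$ elsewhere. The three arm events become $\{p_{x,R}=1\}$, $\{p_{x,2R}=1\}$ and $\{p_x=1\}$. By the Markov property, the conditional law in $\Lambda_{2R}(x)$ is unaffected by the resetting, and is the same for $\mu$ and $\nu$. This is (G). ∎

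*Proof of the second inequality in (A).* Average (10) with $Q=\Lambda_m$, multiply by $\alpha_R$, and take $\eta$ small. For large dyadic $R\le m/3$,
$$\alpha_R\,\alpha_{R,m}\le\tfrac12\alpha_{2R}\,\alpha_{2R,m}+C\alpha_m .$$
For $R>m/3$ the left side is at most $\alpha_R\le C\alpha_m$. Downward induction proves the inequality for all large dyadic $R$. For general $k$, round up to the nearest such $R$, and use $\alpha_k\le C\alpha_R$ and $\alpha_{k,m}\le\alpha_{R,m}$. ∎

### 4.5 Proof of the third inequality in (A)

Let $k,m$ be integers with $\sqrt m\le k\le m/100$. We show that two distinct large $+$ clusters come within distance $O(k)$ of each other at many places.

Let $\mathcal D$ be the union of the $+$ clusters of $\Lambda_{8m}$ that meet $\partial\Lambda_{8m}$. Call a value $\Delta$ of $\mathcal D$ *good* if it avoids $\Lambda_{3m}$ and contains a circuit in $\Lambda_{6m}$ around that box. This occurs if there is a $-$ circuit in $\Lambda_{4m}\setminus\Lambda_{3m}$ and a $+$ circuit in $\Lambda_{6m}\setminus\Lambda_{5m}$ joined to $\partial\Lambda_{8m}$. By (C1) and (C2), $\mathcal D$ is good with probability at least $c$.

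Fix a good $\Delta$. Let $S$ be the component of $0$ in the set of sites at distance more than $k$ from $\Delta$, so that $\Lambda_{2.9m}\subset S\subset\Lambda_{6m}$. Treating $S$ as deterministic, define:

* $\mathcal C$, the union of the $+$ clusters of $S$ that meet $\Lambda_m$;
* $X=\mathcal C\cap\partial S$;
* $Z$, the set of points of $(k\mathbb Z)^2$ within distance $k$ of $X$.

We claim that
$$\nu(|Z|)\ge c(m/k)^\theta.\tag{11}$$
With probability at least $c$, a $+$ path joins $\Lambda_m$ to $\partial\Lambda_{8m}$. It can leave $\mathcal C$ only from $X$. Consider its part after the last visit to the $k$-neighbourhood of $X$. This part avoids both $\mathcal C$ and that neighbourhood, and it joins $\Lambda_{3k}(z)$ to $\partial\Lambda_m(z)$ for some $z\in Z$.

Given $\mathcal C$, the existence of such a path is an increasing event. To bound its conditional probability, re-pin $\mathcal C\setminus X$ to $-$ by (C3), remove all $-$ pins by monotonicity, and remove the pins on $X$ by (M). By (9), the conditional probability is at most $C|Z|(k/m)^\theta$. Averaging over $\mathcal C$ proves (11).

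The event $\{\mathcal D=\Delta\}$ is a pinning at distance at least $k$ from $S$, and $Z$ depends only on the spins in $S$. By (M), the bound (11) also holds conditionally on this event.

On this event, for each $z\in Z$ the box $\Lambda_{3k}(z)$ meets both $\mathcal C$ and $\Delta$. No $+$ path in $\Lambda_{8m}$ joins these two sets. So two distinct $+$ clusters cross $\Lambda_m(z)\setminus\Lambda_{3k}(z)$, and $A_z(3k,m)$ holds. Since $Z\subset(k\mathbb Z)^2\cap\Lambda_{7m}$, averaging over good $\Delta$ yields
$$(m/k)^2\alpha_{3k,m}\ge c(m/k)^\theta .$$

By the first two inequalities of (A), $m^2\alpha_m\ge c(m/k)^\theta k^2\alpha_k$. Taking $m=\ell k$ for a large fixed integer $\ell$, we get $\varepsilon_{\ell k}\le\varepsilon_k/2$ for all $k\ge\ell$. By the first inequality of (A), $\varepsilon_k$ and $\varepsilon_{k'}$ are comparable when $k\le k'\le\ell k$. Iteration gives $\varepsilon_m\le C(k/m)^\lambda\varepsilon_k$ for all $1\le k\le m$, with $\lambda=\log2/\log\ell$. This completes the proof of Proposition 2. ∎
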